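\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{mainthm}{Theorem}

\begin{document}

\title{Complete Ideal Whitehead Graphs in $Out(F_r)$:\\
One Formula for Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pfaff's theorem that, in every rank $r\geq 3$, the complete graph on $2r-1$ vertices is the ideal Whitehead graph of an ageometric, fully irreducible $\phi\in Out(F_r)$.

The example is a cyclic shift of the basis with one word inserted. Full irreducibility is read from its abelianization, and a cancellation argument with two cases excludes periodic Nielsen paths.
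\end{abstract}

\section{Introduction}

Masur and Smillie \cite{ms93} determined which singularity data occur for pseudo-Anosov mapping classes. For a nongeometric, fully irreducible $\phi\in Out(F_r)$, the corresponding data are recorded by the ideal Whitehead graph $\mathcal{IW}(\phi)$ of Handel and Mosher \cite{hm11}, who asked whether every connected, simplicial graph on $2r-1$ vertices occurs. Pfaff showed that some do not \cite{pI}, but that the complete graph always does \cite{pII}. We reprove the second result.

\begin{mainthm}[Pfaff \cite{pII}]
\emph{In every rank $r\geq 3$, some ageometric, fully irreducible $\phi\in Out(F_r)$ has as its ideal Whitehead graph the complete graph $\mathcal{C}_r$ on $2r-1$ vertices.}
\end{mainthm}

We show that, for a basis $a_1,\dots,a_r$ of $F_r$, one may take $\phi$ to be the outer class of
$$a_1\mapsto a_2\mapsto\cdots\mapsto a_r\mapsto
\Big(\prod_{i=2}^{r-1}a_i\,a_r\,\bar a_i\,a_r^2\Big)\,a_1 .$$

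The proof in \cite{pII} assembles a representative from compositions of folds, guided by lamination train track structures, and treats rank three separately. It appends a sequence of folds preventing periodic Nielsen paths, and concludes with a Full Irreducibility Criterion proved using completely split train tracks and attracting laminations. Related criteria appear in \cite{jl08} and \cite{k14}. Kapovich and Pfaff \cite{kp15}, building on \cite{pII}, showed that the complete graph is typical for a certain random process. J\"ager and Lustig \cite{jl08} gave explicit examples with index list $\{\frac32-r\}$, but these are positive automorphisms, whose Whitehead graphs on the rose are bipartite. Coulbois and Lustig \cite{cl2} realized all index lists with sum between $\frac32-r$ and $-\frac12$. When the sum is $\frac32-r$, they show only that their Whitehead graphs are connected.

Our proof uses none of these results. Beyond the definitions, it needs only the theorems of Perron--Frobenius and Rouch\'e. There are three things to check, and they are independent of one another. The periodic directions form two cycles, of coprime lengths $r-1$ and $r$, so a few turns generate all the others (Lemma \ref{L:Complete}). The abelianization has only one eigenvalue outside the open unit disc, which leaves no room for a periodic free factor (Proposition \ref{P:FI}). Finally, two applications of the map remove the illegal turn from any path having just one (Lemma \ref{L:Split}), so there are no periodic Nielsen paths.

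Three of the ideas come from earlier work. Maps consisting of a cyclic shift and one long word are used by Kapovich and Pfaff in \cite{kp18}. There the word is positive, and Nielsen paths are excluded by composing with a second map. The homological argument goes back to the PV automorphisms of Stallings \cite{s82} and of Gersten and Stallings \cite{gs91}. Lemma \ref{L:Split} says that the square of our map is \emph{legalizing} in the sense of Coulbois and Lustig \cite{cl1}, who observed that such maps roughly halve the number of illegal turns in a path and have no periodic Nielsen paths. Our contribution is a single short word that meets all three requirements, so that no auxiliary maps and no irreducibility criterion are needed.

\section{Preliminary definitions and notation}\label{S:Prelim}

Throughout, $r\geq 3$ and $\Gamma$ is the rose with vertex $v$ and oriented edges $a_1,\dots,a_r$. We identify $\pi_1(\Gamma,v)$ with $F_r$ and edge paths with words in the $2r$ \emph{letters} $a_1,\bar a_1,\dots,a_r,\bar a_r$, where a bar reverses orientation. In this section $g\colon\Gamma\to\Gamma$ is a homotopy equivalence fixing $v$ and sending each edge to a nontrivial edge path. Our train track terminology is that of \cite{bh92}.

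\medskip
\noindent\textbf{Directions and turns.}

We name each direction at $v$ by its letter, so that $Dg(e)$ is the first letter of $g(e)$. A direction is \emph{periodic} if some positive power of $Dg$ fixes it. A \emph{turn} is an unordered pair of directions, \emph{degenerate} if the two coincide. It is \emph{illegal} if some power of $Dg$ sends it to a degenerate turn, and \emph{legal} otherwise. Thus $Dg$ sends legal turns to legal turns.

Paths may begin and end inside edges. A path $e_1\cdots e_n$ \emph{traverses} the turns $\{\bar e_i,e_{i+1}\}$. A path is \emph{tight} if it is trivial or locally injective. Every path is homotopic rel endpoints to a unique tight path, its \emph{tightening}. A tight path is \emph{legal} if all the turns it traverses are legal. The map $g$ is a \emph{train track (tt) map} if the image of each edge is legal. In that case $g$ sends legal paths to legal paths.

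\medskip
\noindent\textbf{Transition matrices and irreducibility.}

The \emph{transition matrix} of $g$ counts the occurrences of $a_i$ and $\bar a_i$ in $g(a_j)$. It is \emph{Perron--Frobenius (PF)} if some power has only positive entries. For a tt map with PF transition matrix, we take the edge lengths from a positive eigenvector and make $g$ linear on edges, as usual. Then $g$ multiplies the length of every legal path by a constant $\lambda>1$.

An element of $Out(F_r)$ is \emph{fully irreducible} if no positive power preserves the conjugacy class of a nontrivial proper free factor.

\medskip
\noindent\textbf{Periodic Nielsen paths and ageometric outer automorphisms.}

A \emph{periodic Nielsen path (pNp)} is a nontrivial tight path $\rho$ that is homotopic rel endpoints to $g^k(\rho)$ for some $k\geq1$. A fully irreducible outer automorphism is \emph{ageometric} if it has a tt representative with no pNp's. (This is the formulation in \cite[Section 2]{kp18}. Such a representative is automatically stable, so it agrees with the one in \cite{pII}.)

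\medskip
\noindent\textbf{Ideal Whitehead graphs.}

A turn is \emph{taken} by a tt map $g$ if it is traversed by $g^k(e)$ for some edge $e$ and some $k\geq1$. If $T$ is taken, then so is $Dg(T)$. The \emph{stable Whitehead graph} $\mathcal{SW}(g)$ has the periodic directions as vertices, two of them being joined when they form a taken turn.

Suppose that $g\colon\Gamma\to\Gamma$ is a pNp-free tt representative of a fully irreducible $\phi$, with at least three periodic directions. Then the \emph{ideal Whitehead graph} of $\phi$ is $\mathcal{IW}(\phi)\cong\mathcal{SW}(g)$. As in \cite{pII}, this is the description we work with. See \cite[Section 3]{hm11} for the general definition and its independence of the representative.

\section{The representative and its turns}\label{S:Map}

\begin{df}\label{D:Map}
Define the words
$$u=\prod_{i=1}^{r-2}a_i\,a_{r-1}\,\bar a_i\,a_{r-1}^2,
\qquad
w=\prod_{i=2}^{r-1}a_i\,a_r\,\bar a_i\,a_r^2,$$
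with the factors in order of increasing $i$. From now on, $g\colon\Gamma\to\Gamma$ is given by
$$g(a_i)=a_{i+1}\quad(1\leq i<r),\qquad g(a_r)=w\,a_1 .$$
Note that $g(u)=w$.
\end{df}

The words $g(a_i)$ generate $F_r$, since they include $a_2,\dots,a_r$ and since $w\in\langle a_2,\dots,a_r\rangle$. They therefore form a basis, and $g$ represents an element $\phi\in Out(F_r)$. The direction map is
\begin{equation}\label{E:Dg}
a_1\mapsto a_2\mapsto\cdots\mapsto a_r\mapsto a_2,
\qquad
\bar a_1\mapsto\bar a_2\mapsto\cdots\mapsto\bar a_r\mapsto\bar a_1 .
\end{equation}
So $a_1$ is not in the image of $Dg$. The other $2r-1$ directions are periodic and form two cycles, $P=\{a_2,\dots,a_r\}$ and $Q=\{\bar a_1,\dots,\bar a_r\}$.

\begin{lem}\label{L:TT}
The only nondegenerate illegal turn is $\{a_1,a_r\}$, and $g$ is a tt map with PF transition matrix.
\end{lem}

\begin{proof}
By \eqref{E:Dg}, the only two distinct directions with the same image are $a_1$ and $a_r$. Any other nondegenerate turn is thus sent to a pair of distinct periodic directions. Since $Dg$ permutes the periodic directions, such a turn is legal.

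The word $wa_1$ is reduced, and the only turn it traverses that involves the direction $a_1$ is $\{\bar a_r,a_1\}$. So $wa_1$ is legal and $g$ is a tt map. The directed graph of the transition matrix contains the cycle $a_1\to a_2\to\cdots\to a_r\to a_1$ and a loop at $a_r$, so the matrix is PF.
\end{proof}

\begin{lem}\label{L:Complete}
$\mathcal{SW}(g)$ is the complete graph on the $2r-1$ vertices $P\cup Q$.
\end{lem}

\begin{proof}
The map $Dg$ permutes the nondegenerate turns with both directions in $P\cup Q$, so it suffices to find a taken turn in each orbit. For $2\leq i\leq r-1$, the subword $a_ia_r\bar a_ia_r$ of $g(a_r)$ traverses
\begin{equation}\label{E:Turns}
\{\bar a_i,a_r\},\qquad\{\bar a_i,\bar a_r\},\qquad\{a_i,a_r\}.
\end{equation}

The turns with one direction in $P$ and one in $Q$ form a single orbit, because $r-1$ and $r$ are coprime. This orbit contains $\{\bar a_2,a_r\}$.

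A turn with both directions in $Q$ is in the orbit of some $\{\bar a_i,\bar a_r\}$ with $1\leq i\leq r-1$. For $i\geq 2$ this is listed in \eqref{E:Turns}. For $i=1$ it is the image of the listed turn $\{\bar a_{r-1},\bar a_r\}$.

A turn with both directions in $P$ is in the orbit of some $\{a_i,a_r\}$ with $2\leq i\leq r-1$, and these are all listed.
\end{proof}

\section{Full irreducibility}\label{S:FI}

The following is the PV argument (cf.\ \cite{s82}, \cite{gs91}), which we include in full.

\begin{prop}\label{P:FI}
The outer automorphism $\phi$ is fully irreducible.
\end{prop}

\begin{proof}
Let $M\in GL_r(\mathbb Z)$ be the action of $\phi$ on the abelianization $\mathbb Z^r$, and put $N=3(r-2)$. Written additively, $Ma_i=a_{i+1}$ for $i<r$, and $Ma_r=a_1+Na_r$. So $M$ is the companion matrix of
$$z^r-Nz^{r-1}-1 .$$
On the unit circle, $|z^r-1|\leq 2<N=|Nz^{r-1}|$. By Rouch\'e's theorem, exactly $r-1$ roots lie in the open unit disc. Hence each $M^k$ with $k\geq1$ has exactly one eigenvalue of modulus at least $1$, counted with multiplicity.

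Suppose $\phi^k$ preserves the conjugacy class of a nontrivial proper free factor. The image of that factor in $\mathbb Z^r$ is a nonzero proper direct summand $V$ with $M^kV=V$. The automorphisms that $M^k$ induces on the lattices $V$ and $\mathbb Z^r/V$ both have determinant $\pm1$, so each has an eigenvalue of modulus at least $1$. This gives $M^k$ two such eigenvalues, a contradiction.
\end{proof}

\section{Excluding Nielsen paths}\label{S:NP}

We begin with an example showing the two ways in which an illegal turn disappears.

\begin{ex}
For $r=3$, write $a,b,c$ for $a_1,a_2,a_3$. Then $u=ab\bar abb$, $w=bc\bar bcc$, and $g$ is
$$a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto bc\bar bcca .$$
The path $\bar ac$ traverses the illegal turn, and its image tightens to the legal path $c\bar bcca$. The path $\bar b\bar uc$ needs one more step. Its image $\bar c\bar wwa$ tightens to $\bar ca$, the reverse of the previous path.
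\end{ex}

By a \emph{ray} we mean an infinite legal edge path starting at $v$. Two rays \emph{split at} the turn $\{x,y\}$ if $x\neq y$ and the rays have the form $px\cdots$ and $py\cdots$, for some possibly empty word $p$. Directly from the definitions:
\begin{equation}\tag{$*$}
\text{if $A,B$ split at a legal turn $T$, then $g(A),g(B)$ split at the legal turn $Dg(T)$.}
\end{equation}

\begin{lem}\label{L:Split}
For any two distinct rays $A$ and $B$, the rays $g^2(A)$ and $g^2(B)$ split at a legal turn.
\end{lem}

\begin{proof}
Delete the common initial segment of $A$ and $B$. By $(*)$ and Lemma \ref{L:TT}, we may then assume that $A$ begins with $a_1$ and that $B=a_rB'$. Thus
$$g(B)=g(u)\,a_1\,g(B').$$

\emph{Case 1: $A$ does not begin with $u$.} We show that $g(A)$ and $g(B)$ already split at a legal turn, which suffices by $(*)$. Write $A=px\cdots$ and $u=py\cdots$ with $x\neq y$. Both begin with $a_1$, so $p$ is nonempty. The letter $a_1$ occurs in $u$ only in the first position, and $a_r$ does not occur in $u$. Hence $y\notin\{a_1,a_r\}$, and $\{x,y\}$ is legal. So $g(A)=g(p)g(x)\cdots$ and $g(B)=g(p)g(y)\cdots$ split at the legal turn $Dg(\{x,y\})$.

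\emph{Case 2: $A=uA'$.} Set $A_1=a_1g(B')$ and $B_1=g(A')$, so that
$$g(A)=wB_1,\qquad g(B)=wA_1 .$$
It suffices to show that $g(A_1)$ and $g(B_1)$ split at a legal turn. The ray $B_1$ does not begin with $a_1$, as $a_1$ is not in the image of $Dg$. If $B_1$ does not begin with $a_r$ either, then $(*)$ applies to $A_1$ and $B_1$. So suppose $B_1$ begins with $a_r$.

Among the images of the $2r$ letters, $\bar a_1$ occurs only at the start of $g(\bar a_r)=\bar a_1\bar a_r\cdots$. Every $\bar a_1$ in $A_1$ is therefore followed by $\bar a_r$. But $u$ contains $\bar a_1a_{r-1}$. So $A_1$ does not begin with $u$, and Case 1, applied to $A_1$ and $B_1$, shows that $g(A_1)$ and $g(B_1)$ split at a legal turn.
\end{proof}

\begin{prop}\label{P:NoNP}
For each tight path $\rho$, the tightening of $g^n(\rho)$ is legal for all sufficiently large $n$. Consequently, $g$ has no pNp's.
\end{prop}

\begin{proof}
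We first show that if $\sigma$ is a concatenation of two legal paths, then $g^2(\sigma)$ tightens to a legal path. After tightening, $\sigma$ is either legal, and we are done, or has the form $\bar\alpha\beta$, where $\alpha$ and $\beta$ are legal paths leaving $v$ in different directions. Extend each of $\alpha$ and $\beta$ to a ray by completing its last edge $e$ and then repeating $e$ forever (the turn $\{\bar e,e\}$ is legal). By Lemma \ref{L:Split}, $g^2(\alpha)$ and $g^2(\beta)$ are initial segments of two rays that split at a legal turn. So either one is an initial segment of the other, or they diverge at that legal turn. In both cases $g^2(\bar\alpha\beta)$ tightens to a legal path.

Now write $\rho$ as a concatenation of $m$ legal paths. Grouping them in consecutive pairs, we see that $g^2(\rho)$ is homotopic rel endpoints to a concatenation of $\lceil m/2\rceil$ legal paths. Repeating this, we reach a single legal path, and all of its images are legal. This proves the first statement.

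If $\rho$ is a pNp of period $k$, then $\rho$ is the tightening of $g^{nk}(\rho)$ for every $n$, so $\rho$ is legal. Then $g^k(\rho)$ is tight and so equals $\rho$. This is impossible, since it is $\lambda^k>1$ times as long.
\end{proof}

\section{Achieving the complete graph in every rank}\label{S:Main}

\begin{thm}\label{T:Main}
For every $r\geq3$, the outer automorphism $\phi\in Out(F_r)$ represented by the map $g$ of Definition \ref{D:Map} is ageometric and fully irreducible, and $\mathcal{IW}(\phi)\cong\mathcal{C}_r$.
\end{thm}

\begin{proof}
By Proposition \ref{P:FI}, $\phi$ is fully irreducible. By Lemma \ref{L:TT} and Proposition \ref{P:NoNP}, $g$ is a pNp-free tt representative of $\phi$ on the rose. Hence $\phi$ is ageometric and $\mathcal{IW}(\phi)\cong\mathcal{SW}(g)$, which is $\mathcal{C}_r$ by Lemma \ref{L:Complete}.
\end{proof}

\begin{rk}
The exponent $2$ in $u$ and $w$ can be replaced by any $s\geq2$. The only change in the proof is that $N=(s+1)(r-2)$. Since $N$ is the trace of $M$, this gives infinitely many pairwise nonconjugate examples in each rank.
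\end{rk}

\begin{thebibliography}{Pfa15b}

\bibitem[BH92]{bh92}
M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem[CL15a]{cl1}
T.~Coulbois and M.~Lustig, \emph{Long turns, INP's and indices for free group automorphisms}, arXiv:1506.04532.

\bibitem[CL15b]{cl2}
T.~Coulbois and M.~Lustig, \emph{Index realization for automorphisms of free groups}, arXiv:1506.04536.

\bibitem[GS91]{gs91}
S.~M. Gersten and J.~R. Stallings, \emph{Irreducible outer automorphisms of a free group}, Proc. Amer. Math. Soc. \textbf{111} (1991), 309--314.

\bibitem[HM11]{hm11}
M.~Handel and L.~Mosher, \emph{Axes in outer space}, Mem. Amer. Math. Soc. \textbf{213} (2011), no.~1004.

\bibitem[JL08]{jl08}
A.~J\"ager and M.~Lustig, \emph{Free group automorphisms with many fixed points at infinity}, Geom. Topol. Monogr. \textbf{14} (2008), 321--333.

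\bibitem[Kap14]{k14}
I.~Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. \textbf{46} (2014), arXiv:1209.3732.

\bibitem[KP15]{kp15}
I.~Kapovich and C.~Pfaff, \emph{A train track directed random walk on $Out(F_r)$}, Internat. J. Algebra Comput. \textbf{25} (2015), arXiv:1409.8044.

\bibitem[KP18]{kp18}
I.~Kapovich and C.~Pfaff, \emph{Counting conjugacy classes of fully irreducibles: double exponential growth}, arXiv:1801.07471.

\bibitem[MS93]{ms93}
H.~Masur and J.~Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993), 289--307.

\bibitem[Pfa15a]{pI}
C.~Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ I: Some unachieved graphs}, New York J. Math. \textbf{21} (2015), 417--463.

\bibitem[Pfa15b]{pII}
C.~Pfaff, \emph{Ideal Whitehead graphs in $Out(F_r)$ II: The complete graph in each rank}, J. Homotopy Relat. Struct. \textbf{10} (2015), 275--301, arXiv:1301.6645.

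\bibitem[Sta82]{s82}
J.~R. Stallings, \emph{Topologically unrealizable automorphisms of free groups}, Proc. Amer. Math. Soc. \textbf{84} (1982), 21--24.

\end{thebibliography}

\end{document}
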